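\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\PA}{{\mathcal P}A}

\begin{document}
\title{A short construction of Arveson's expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arveson proved that a completely positive contraction of a
$C^*$-algebra $A$ determines a unique expectation of the free product
$A*A*\cdots$ onto $A$ that is compatible with the shift. We give a
short proof that quotes only Stinespring's theorem. Iterating that
theorem produces a sequence of representations of $A$, which we regard
as one embedding of $A$ in an algebra of bounded sequences. There the
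dynamics is deletion of the first term, and the expectation is
compression by a projection. No positivity has to be verified, and
neither a unit nor separability is assumed.

We also recover Arveson's results on minimal dilations, with a brief
proof that $A$ is an essential corner of the minimal dilation.
\end{abstract}
\maketitle

\section{Expectations}

An open quantum system evolves in discrete time through the powers of a
completely positive contraction $\phi$ of its algebra of observables
$A$. One would like to obtain this evolution by averaging a
multiplicative one, which acts on a larger algebra generated by the
time translates of $A$. Arveson \cite{Arv02} showed that this can be
done canonically on an algebra in which the translates satisfy no
relations with one another. The purpose of this paper is to give a
simpler proof of his theorem. We begin with his definitions.
Throughout, $A$ is an arbitrary $C^*$-algebra, and $[S]$ denotes the
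closed linear span of a set $S$.

\begin{defn}
An $A$-dynamical system $(i,B,\alpha)$ consists of an inclusion of
$C^*$-algebras $i:A\subseteq B$ and a $*$-endomorphism $\alpha$ of $B$,
such that the {\it words}
$$
\alpha^{n_1}(a_1)\alpha^{n_2}(a_2)\cdots\alpha^{n_k}(a_k),
\qquad k\geq1,\quad n_j\geq 0,\quad a_j\in A,
$$
span a dense subspace of $B$. We call $k$ the length of the word.
\end{defn}

Let $\PA=A*A*\cdots$ be the full free product, without amalgamation, of
copies of $A$ indexed by $0,1,2,\dots$. Thus a $*$-homomorphism defined
on $\PA$ amounts to an arbitrary sequence of $*$-homomorphisms of $A$
into a common $C^*$-algebra. We identify $A$ with the copy of index
$0$, and write $\sigma$ for the endomorphism that carries each copy to
the next. Then $(i,\PA,\sigma)$ is an $A$-dynamical system with the
following universal property. {\it If $\beta$ is a $*$-endomorphism of
a $C^*$-algebra $M\supseteq A$, there is a $*$-homomorphism
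$\rho:\PA\to M$ such that}
\begin{equation}\label{univ}
\rho(a)=a\quad (a\in A),\qquad \rho\circ\sigma=\beta\circ\rho.
\end{equation}
Indeed, one takes $\rho$ to be $\beta^n|_A$ on the $n$th copy.

By a {\it conditional expectation} we mean a positive linear map
$E:B\to A$ that fixes $A$ pointwise and satisfies $E(ax)=aE(x)$ for
$a\in A$, $x\in B$. Positive maps are bounded and preserve adjoints, so
$E(xa)=E(x)a$ as well.

\begin{defn}
An $\alpha$-expectation for $(i,B,\alpha)$ is a conditional expectation
$E:B\to A$ such that
\begin{enumerate}
\item[E1.] $E\circ\alpha=E\circ\alpha\circ E$;
\item[E2.] $E$ is multiplicative on the hereditary subalgebra $[ABA]$.
\end{enumerate}
\end{defn}

The result to be proved is \cite[Theorem 1.3]{Arv02}.

\begin{thm}\label{main}
Let $\phi:A\to A$ be a completely positive contraction. There is
exactly one $\sigma$-expectation $E:\PA\to A$ such that
$E(\sigma(a))=\phi(a)$ for all $a\in A$.
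\end{thm}

The axioms dictate the value of $E$ on every word, and this gives
uniqueness (\S\ref{S:words}). In \cite{Arv02}, existence is proved by
taking these values as a definition, on a Banach $*$-algebra built from
projective tensor powers of $A$, and then establishing complete
positivity by an induction with several cases. We proceed in the
opposite order. In \S\ref{S:exist} we write down a compression, whose
complete positivity is evident, and observe that its values lie in $A$.
That completes the proof of Theorem \ref{main}. The remaining sections
derive its consequences for minimal dilations, and other constructions
are compared with ours in the concluding remarks.

\section{Words and uniqueness}\label{S:words}

We fix $\phi$, and first put the axioms in a convenient form.

\begin{lem}\label{axioms}
Let $(i,B,\alpha)$ be an $A$-dynamical system. A conditional
expectation $E:B\to A$ is an $\alpha$-expectation with
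$E\circ\alpha|_A=\phi$ if and only if, for all $x,y\in B$ and $a\in A$,
\begin{equation}\label{rules}
E(\alpha(x))=\phi(E(x)),\qquad E(xay)=E(x)aE(y).
\end{equation}
\end{lem}

\begin{proof}
The first identity is E1 combined with $E\circ\alpha|_A=\phi$. The
second implies E2, since for $a,b\in A$ it gives
$E(bxa\cdot y)=E(bx)aE(y)=E(bxa)E(y)$. Conversely, E2 gives
$$
bE(xaa'y)c=E(bxa)E(a'yc)=bE(x)aa'E(y)c,\qquad a,a',b,c\in A.
$$
Let $b$ and $c$ run through an approximate unit of $A$, and note that
the products $aa'$ span $A$.
\end{proof}

It is useful to allow the empty word $1$, with the convention
$E(1)=\alpha(1)=1$. When $x$ or $y$ is empty, the second identity in
(\ref{rules}) expresses that $E$ is an $A$-bimodule map fixing $A$.

Let $w$ be a nonempty word and let $m$ be the least of its exponents.
Singling out a factor $\alpha^m(a)$, we can write
\begin{equation}\label{split}
w=\alpha^m(uav),\qquad
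\text{$u,v$ shorter words, possibly empty.}
\end{equation}

\begin{prop}\label{unique}
An $A$-dynamical system has at most one $\alpha$-expectation $E$ with
$E\circ\alpha|_A=\phi$.
\end{prop}

\begin{proof}
By (\ref{rules}) and (\ref{split}), $E(w)=\phi^m(E(u)aE(v))$. Induction
on length determines $E$ on words, and hence on $B$.
\end{proof}

The values produced by this recursion are the moment polynomials of
\cite{Arv02}. For instance,
$E(\alpha(a)\alpha^3(b)\alpha^2(c))=\phi(a\phi(\phi(b)c))$. We will not
need to know in advance that the recursion is consistent.

\section{Existence of the expectation}\label{S:exist}

Stinespring's theorem states that a completely positive contraction
$\psi:A\to{\mathcal B}(H)$ has the form $\psi(a)=V^*\pi(a)V$, where
$\pi$ is a representation of $A$ and $V$ is a contraction; see
\cite{Sti55}, and \cite[II.6.9.7]{Bla06} for algebras without unit. We
allow degenerate representations, so we may replace $\pi$ by
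$\pi\oplus0$ and $V$ by the isometry
$\xi\mapsto V\xi\oplus(1-V^*V)^{1/2}\xi$. Thus {\it $\psi$ is the
compression to $H$ of a representation of $A$ on a Hilbert space
containing $H$.}

\begin{proof}[Proof of Theorem \ref{main}]
Only existence remains. Start with a faithful representation $\pi_0$ of
$A$ on a Hilbert space $H_0$. Given $\pi_n$ on $H_n$, choose a
representation $\pi_{n+1}$ on $H_{n+1}\supseteq H_n$ whose compression
to $H_n$ is $\pi_n\circ\phi$. Let $K$ be the completion of
$\bigcup_nH_n$, let $p_n$ be the projection of $K$ onto $H_n$, and
extend $\pi_n(a)$ by zero on $K\ominus H_n$. Then
\begin{equation}\label{tower}
p_n\leq p_{n+1},\qquad p_n\pi_n(a)p_n=\pi_n(a),\qquad
p_n\pi_{n+1}(a)p_n=\pi_n(\phi(a)).
\end{equation}

Let $M$ be the $C^*$-algebra of all bounded sequences in
${\mathcal B}(K)$, with the endomorphism
$$
\beta(x_0,x_1,x_2,\dots)=(x_1,x_2,x_3,\dots).
$$
Put $p=(p_0,p_1,\dots)$. Since $\pi_0$ is faithful, we may identify
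$a\in A$ with $(\pi_0(a),\pi_1(a),\dots)\in M$. Now (\ref{tower}) reads
\begin{equation}\label{three}
p\leq\beta(p),\qquad pap=a,\qquad p\beta(a)p=\phi(a).
\end{equation}

Take $\rho:\PA\to M$ as in (\ref{univ}), and define
$$
E(x)=p\rho(x)p,\qquad x\in\PA.
$$
This is a completely positive contraction into $M$ that fixes $A$. The
first two relations in (\ref{three}) give
\begin{align*}
E(\sigma(x))&=p\,\beta(p)\beta(\rho(x))\beta(p)\,p=p\beta(E(x))p,\\
E(xay)&=p\rho(x)\,pap\,\rho(y)p=E(x)aE(y),
\end{align*}
where in the second line $x$ or $y$ may also be empty. By the first
line and the third relation in (\ref{three}),
$$
E(x)\in A\ \implies\ E(\sigma(x))=\phi(E(x))\in A.
$$
Hence $E(\sigma^m(uav))\in A$ whenever each of the words $u,v$ is empty
or is mapped into $A$. By (\ref{split}) and induction on length, $E$
maps every nonempty word into $A$, and so $E(\PA)=A$. Thus $E$ is a
conditional expectation satisfying (\ref{rules}), and Lemma
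\ref{axioms} applies.
\end{proof}

\section{The smallest dilation}\label{S:min}

This section and the next recover the applications of Theorem
\ref{main} given in \cite[\S\S4--5]{Arv02}.

A {\it morphism} of $A$-dynamical systems is a $*$-homomorphism that
fixes $A$ and intertwines the endomorphisms. Its values on words are
prescribed, so it is unique and surjective when it exists. Its target
is then said to be {\it subordinate} to its source. Two systems are
{\it equivalent} if there is a bijective morphism between them. By
uniqueness of morphisms, this happens exactly when each is subordinate
to the other.

\begin{defn}
A dilation of $(A,\phi)$ is an $A$-dynamical system admitting an
$\alpha$-expectation $E$ with $E\circ\alpha|_A=\phi$. It is
{\it minimal} if it is subordinate to every dilation of $(A,\phi)$.
\end{defn}

As in \cite{Arv02}, we write
$$
\ker E=\{k\in B: E(BkB)=\{0\}\}.
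$$
This is the largest closed two-sided ideal on which $E$ vanishes. In
particular $A\cap\ker E=\{0\}$.

\begin{lem}\label{invariant}
For every dilation, $\alpha(\ker E)\subseteq\ker E$.
\end{lem}

\begin{proof}
Let $k\in\ker E$ and let $x,y$ be words. Cut $x$ at its last factor of
exponent $0$, and $y$ at its first, if there are such factors. Then $x$
is $\alpha(x')$ or $x''a\,\alpha(x')$, and $y$ is $\alpha(y')$ or
$\alpha(y')\,by''$, where $a,b\in A$ and the primed words may be empty.
By (\ref{rules}), $E(x\alpha(k)y)$ is a product in which one factor is
$E(\alpha(x'ky'))=\phi(E(x'ky'))=0$.
\end{proof}

\begin{thm}\label{minimal}
The pair $(A,\phi)$ has a minimal dilation, unique up to equivalence. A
dilation is minimal if and only if $\ker E=\{0\}$.
\end{thm}

\begin{proof}
Let $E_\phi$ be the expectation of Theorem \ref{main}, and put
$B_\phi=\PA/\ker E_\phi$. The algebra $A$ embeds in $B_\phi$, and both
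$E_\phi$ and, by Lemma \ref{invariant}, $\sigma$ pass to the quotient.
The identities (\ref{rules}) persist, so $B_\phi$ is a dilation.

Let $(i,B,\alpha)$ be any dilation, and let $\rho:\PA\to B$ be the
morphism given by (\ref{univ}). The conditional expectation
$E\circ\rho$ satisfies (\ref{rules}), so it equals $E_\phi$. Since
$\rho$ is onto, it follows that $\ker E_\phi=\rho^{-1}(\ker E)$.
Therefore $\rho(x)\mapsto x+\ker E_\phi$ is a well defined morphism
$B\to B_\phi$ with kernel $\ker E$. This shows that $B_\phi$ is
minimal. Finally, $B$ is minimal if and only if it is equivalent to
$B_\phi$, that is, if and only if this morphism is injective.
\end{proof}

\section{Corners}\label{S:corners}

The subalgebra $A\subseteq B$ is called {\it essential} if $k=0$ is the
only element of $B$ with $kBAB=\{0\}$. We write $M(B)$ for the
multiplier algebra of $B$.

\begin{defn}
A dilation is {\it standard} if $A$ is essential in $B$ and there is a
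projection $p\in M(B)$ such that $A=pBp$ and $p\alpha(x)p=\phi(pxp)$
for all $x\in B$.
\end{defn}

\begin{thm}\label{corner}
A dilation is minimal if and only if it is standard. In that case
$E(x)=pxp$, and every approximate unit of $A$ converges strictly to
$p$.
\end{thm}

\begin{proof}
Consider the condition
\begin{equation}\label{hered}
axb=aE(x)b,\qquad a,b\in A,\quad x\in B.
\end{equation}
It holds in a standard dilation, because $axb\in A$ there. It also
holds when $\ker E=\{0\}$. Indeed, by (\ref{rules}), both $E(yaxbz)$
and $E(yaE(x)bz)$ equal $E(y)aE(x)bE(z)$ for all $y,z\in B$, so the two
sides of (\ref{hered}) differ by an element of $\ker E$. We may
therefore assume (\ref{hered}) in proving either implication.

Let $(e_\lambda)$ be an approximate unit of $A$. For $x\in B$,
$$
\|x(e_\lambda-e_\mu)\|^2
=\|(e_\lambda-e_\mu)E(x^*x)(e_\lambda-e_\mu)\|\to0.
$$
Hence $e_\lambda$ converges strictly to a self-adjoint element
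$q\in M(B)$. Since $qe_\lambda=e_\lambda$, we have $q^2=q$. Moreover
$$
qxq=\lim_\lambda e_\lambda xe_\lambda
=\lim_\lambda e_\lambda E(x)e_\lambda=E(x),
$$
so that $A=qBq$ and $q\alpha(x)q=\phi(qxq)$.

Next, $k\in\ker E$ if and only if $kBAB=\{0\}$. For if $k\in\ker E$,
then $(kya)^*(kya)=a^*E(y^*k^*ky)a=0$ for $y\in B$, $a\in A$.
Conversely, if $kBAB=\{0\}$, then $kBA=\{0\}$, so
$E(xky)a=E(xkya)=0$ for all $a\in A$, and $E(xky)=0$. Thus $A$ is
essential exactly when $\ker E=\{0\}$, and the equivalence follows from
Theorem \ref{minimal}.

Finally, let $p\in M(B)$ be any projection with $A=pBp$. Then
$\|xe_\lambda-xp\|^2=\|(e_\lambda-p)\,px^*xp\,(e_\lambda-p)\|\to0$,
so $p=q$.
\end{proof}

Let $\mathcal K$ be the algebra of compact operators on $\ell^2$, with
matrix units $e_{jk}$. We use two results of Kasparov \cite{Kas80}: the
algebra of adjointable operators on the Hilbert $A$-module $\ell^2(A)$
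is $M(A\otimes\mathcal K)$, and $Y\oplus\ell^2(A)\cong\ell^2(A)$ for
every countably generated Hilbert $A$-module $Y$.

\begin{cor}\label{embed}
If $A$ is separable, the algebra $B$ of the minimal dilation embeds in
$M(A\otimes\mathcal K)$, in such a way that $a\in A$ goes to
$a\otimes e_{11}$.
\end{cor}

\begin{proof}
Give $Bp$ the $A$-valued inner product $\langle x,y\rangle=x^*y$. Left
multiplication represents $B$ by adjointable operators on $Bp$,
faithfully because $A$ is essential. We have $Bp=A\oplus Y$, where
$Y=(1-p)Bp$ is separable and is annihilated by $A$ on the left. Add a
summand $\ell^2(A)$ on which $B$ acts as zero, and identify
$Y\oplus\ell^2(A)$ with $\ell^2(A)$.
\end{proof}

\begin{rem}
The embedding is stated in \cite{Arv02} with no size restriction. If
$\mathcal K$ may act on a Hilbert space $L$ of any dimension, an
embedding always exists, since for $A\neq\{0\}$ and $L$ large we have
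$B\subseteq{\mathcal B}(L)\subseteq M(A\otimes{\mathcal K}(L))$.
For $L=\ell^2$ some restriction is necessary.

To see this, let $A=C(\{\pm1\}^I)$ with $I$ uncountable. Let $e$ be its
unit, $u_j$ the coordinate functions, and $\omega$ the faithful state
given by Haar measure. Take $\phi(a)=\omega(a)e$. In the minimal
dilation $p=e$, and the elements $v_j=\alpha(u_j)e$ satisfy
$v_j^*v_k=\phi(u_ju_k)=\delta_{jk}e$. So $B$ contains uncountably many
mutually orthogonal nonzero projections $v_jv_j^*$. The algebra
$M(A\otimes\mathcal K)$ contains no such family, because it has the
faithful state $(m_{jk})\mapsto\sum_{n\geq1}2^{-n}\omega(m_{nn})$.
\end{rem}

\subsection*{Concluding Remarks}
We close by locating the argument in the literature. The uniqueness
proof of \S\ref{S:words} and the quotient construction of
\S\ref{S:min} are Arveson's, somewhat shortened. The passage from a
projection with $p\leq\beta(p)$ to an expectation is sketched in
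\cite[Proposition 5.2]{Arv02} for unital $\phi$, but there the
endomorphism is assumed to be given. The continuous time version of
Theorem \ref{main} is described in \cite{Arv02b}, again by way of a
Banach $*$-algebra.

Repeated use of Stinespring's theorem is an old idea, and relations of
the form (\ref{tower}) define the weak Markov flows of Bhat and
Parthasarathy \cite{BP94,BP95}. The work in earlier constructions lies
in passing from such data to an endomorphism. Bhat \cite{Bha99} builds
a minimal flow and proves that the time shift is well defined on the
algebra it generates. Bhat and Skeide \cite{BS00} use inductive limits
of tensor products of Hilbert modules, and Muhly and Solel \cite{MS02}
dilate covariant representations of a correspondence. The problem of
assembling the successive Stinespring representations into one algebra
with one endomorphism is discussed in \cite{Arv09}, where that algebra
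is required to be of the form ${\mathcal B}(K)$.

The closest construction known to us is that of Pandiscia \cite{Pan11},
for unital maps on unital algebras. He forms the same direct sum
$\bigoplus_n\pi_n$ and implements $\phi$ on it by an isometry. He then
passes to the Sz.-Nagy unitary dilation, in the tradition of Evans and
Lewis \cite{EL77}, and develops a calculus of two families of auxiliary
operators to find an invariant algebra that compresses into $A$.

The simplification here comes from the choice of $(M,\beta)$. Theorem
\ref{main} asks for no minimality and places no condition on the
ambient algebra, so the algebra of all bounded sequences will do. Its
shift, a familiar device from the theory of crossed products, is an
endomorphism before any property of $\phi$ has been used. Consequently
there is no map to be proved well defined and no second dilation to
perform, and the single factorization (\ref{split}) yields both the
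uniqueness of $E$ and the fact that its range is $A$.

\end{document}
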